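\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtcolorbox{resultbox}{colback=gray!6,colframe=gray!40,boxrule=0.5pt}
\newcommand{\E}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\KC}{\mathrm{KC}}
\newcommand{\one}{\mathbf 1}

\title{Logarithmic Approximation for Multi-Criteria Network Design\\ at Every Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the multi-criteria $k$-edge-connected spanning subgraph problem (MC-$k$-ECSS), each edge has $\ell$ nonnegative costs, and the largest of the $\ell$ total costs is to be minimized. Taziki and Vakilian recently gave randomized algorithms with ratio $O(\log\ell)$ for the special case of raising the connectivity by one (MC-CAP), and with ratio $O(\log k\log\ell)$ in general.

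We give a deterministic $O(\log\ell)$-approximation for every $k$. It rests on a sampling theorem: after a fractional solution is sampled at rate $\gamma$, the expected cost of repairing the sample is an $\exp(-\Omega(\gamma))$ fraction of the fractional cost, whatever the size of the graph and the value of $k$. With arbitrary edge capacities we obtain the ratio $O(\log\ell+\log\log k)$, which improves the known $O(\log k)$ bound even for one criterion. We also show that $\log\ell$ is the correct order for the relaxation we round, and that a ratio of $o(\log\ell/\log\log\ell)$ is impossible unless $\mathsf P=\mathsf{NP}$.
\end{abstract}

\section{Introduction}

A network is built once, but its cost may be assessed many times: by each group that pays for it, or under each forecast of future prices. A design that is cheap on average can be very expensive in one of these assessments. The \emph{min-max} model guards against this. For a family $\mathcal F$ of feasible edge sets and nonnegative additive costs $c_1,\dots,c_\ell$, it asks for
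\[
 \min_{F\in\mathcal F}\ \max_{i\in[\ell]} c_i(F).
\]
Running a constant-factor algorithm on the sum of the costs gives the ratio $O(\ell)$. Doing substantially better requires structure in $\mathcal F$.

Taziki and Vakilian~\cite{TV26} found such structure in edge connectivity. Their main theorem is an $O(\log\ell)$-approximation for increasing the connectivity of a graph by one. Repeating this step gives them $O(\log k\log\ell)$ for a $k$-edge-connected subgraph. With a single criterion, however, the ratio $2$ is available for all $k$~\cite{KV94}. This suggests a question.
\begin{quote}
\emph{Can any level of edge connectivity be reached for the same factor $O(\log\ell)$ that is paid for a single augmentation?}
\end{quote}
We show that it can, and that edge capacities add only a doubly logarithmic term.

\subsection{Our Results}

In MC-$k$-ECSS, an edge set is feasible if it contains at least $k$ edges of every cut. MC-CAP is the special case in which a $(k-1)$-edge-connected spanning subgraph is given for free.

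\begin{resultbox}
\textbf{Result 1 (Every connectivity; Theorem~\ref{thm:main}).}
MC-$k$-ECSS has a deterministic polynomial-time $O(\log\ell)$-approximation algorithm. The connectivity $k$ is part of the input, and the hidden constant is absolute.
\end{resultbox}

This contains both algorithmic theorems of~\cite{TV26}, removes their factor $\log k$, and replaces a guarantee in expectation by a worst-case one.

In the capacitated problem MC-Cap-$k$-ECSS, edges have integer capacities, and the selected edges must have total capacity at least $k$ in every cut.

\begin{resultbox}
\textbf{Result 2 (Capacities; Theorem~\ref{thm:main}).}
MC-Cap-$k$-ECSS has a polynomial-time $O(\log\ell+\log\log k)$-approximation algorithm.
\end{resultbox}

For $\ell=1$ the ratio is $O(\log\log k)$. The best previous bounds we know for general capacities are $O(\log k)$~\cite{BCKS25} and $O(\log n)$ on $n$-vertex graphs~\cite{CCKK15}.

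Both~\cite{TV26} and this paper round the cut LP after discarding the edges that individually exceed the budget. We determine the gap of this relaxation, and we strengthen the known hardness.

\begin{resultbox}
\textbf{Result 3 (Lower bounds; Theorems~\ref{thm:gap} and~\ref{thm:hard}).}
The relaxation has gap $\Omega(\log\ell)$, already for MC-CAP on a path. For some constant $\varepsilon>0$, it is NP-hard to approximate MC-CAP on a star within $\varepsilon\log\ell/\log\log\ell$.
\end{resultbox}

The hardness in~\cite{TV26} is $\log^{1-\varepsilon}\ell$ and assumes that NP has no quasi-polynomial-time algorithms. We do not lower the order of the ratio for MC-CAP itself, and Result~3 shows that this relaxation cannot do so. A factor $\log\log\ell$ between the algorithm and the hardness remains open.

\subsection{Related Work}

\paragraph{Multi-criteria optimization.}
Laddha, Singh, and Vempala~\cite{LSV22} obtained the ratio $\ell$ for survivable network design. The ratio $O(\log\ell/\log\log\ell)$ is known for spanning trees~\cite{CVZ10} and for representatives selection~\cite{KKZ15}, which is MC-CAP on a star with links to the center. Our hardness is therefore tight for that problem. Lower bounds of the same order were known for directed congestion minimization under a stronger assumption~\cite{CGKT07}. For min-max shortest paths, see~\cite{CMM26}.

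\paragraph{Sampling and covering.}
Sampling a fractional solution at rate $\Theta(\log n)$ satisfies all cuts with high probability~\cite{Kar99,CCKK15}. This yields the ratio $O(\log n+\log\ell)$, so the difficult case is that of graphs much larger than $\ell$. Geometric covering problems avoid a similar dependence on size through quasi-uniform sampling~\cite{Var10,CGKS12}, in which one samples and then repairs the few local failures. We adopt that point of view. Lemma~\ref{lem:brackets} is an analogue for cuts of the Mnets and brackets studied in~\cite{MR17,DGM22}.

\section{Our Techniques}

The outline comes from~\cite{TV26}. Discard expensive edges, sample an LP solution at rate $\gamma$, and complete the sample under the cost $\sum_i c_i$. The sample costs $O(\gamma+\log\ell)\OPT$. Summing the costs may lose a factor $\ell$, which is harmless if the completion cost decays exponentially in $\gamma$. Taziki and Vakilian prove this decay for uplink tree augmentation, which they reach through the cactus of minimum cuts. The cactus changes after each augmentation, so they sample again at every level and pay a harmonic sum. We prove the decay for all levels together. The analysis splits the sample into two rounds.

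\paragraph{Reducing to two-respecting cuts (Section~\ref{sec:trees}).}
The first round, with a cheap fractional supplement, supports a packing of spanning trees of value $2k/5$. A deficient cut either receives much capacity from the supplement, or is crossed at most twice by a constant fraction of the trees. The use of such \emph{two-respecting} trees is due to Karger~\cite{Kar00}. We bound the cost of the supplement by a decay argument of the kind used for submodular functions~\cite{CCPV11}, applied to the partitions that define network strength~\cite{Cun85}.

\paragraph{Few witnesses for many cuts (Section~\ref{sec:round}).}
A tree has quadratically many two-respecting cuts, too many to repair separately. We split each one into four \emph{fans}, extending the left/right split of ring cuts in~\cite{CTZ21,TV26}. The fans contain witness sets whose number is linear in the fractional mass. When the second round takes too little from a witness, we add a small set of nearby edges fractionally. Doing this at each scale of cost makes the expected repair cost proportional to the failure probability of one witness.

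\paragraph{Demands and capacities (Sections~\ref{sec:round} and~\ref{sec:alg}).}
With unit capacities, a witness for a demand of about $\rho$ fails with probability $\exp(-\Omega(\gamma\rho))$. The sum over dyadic demands converges, and $k$ disappears. With capacities there are $O(\log k)$ comparable terms, so an additional $O(\log\log k)$ in the rate suffices.

\section{Preliminaries}

\paragraph{Notation.}
Let $G=(V,E)$ be a loopless multigraph with $n\ge2$ vertices. A \emph{cut} is a set $\varnothing\ne U\subsetneq V$, and $\delta(U)$ is the set of edges leaving it. For a partition $\Pi$ of $V$, $\delta(\Pi)$ is the set of edges between different parts. We write $y(F)=\sum_{e\in F}y_e$ and $c(x)=\sum_e c_ex_e$. The indicator vector of $F$ is $\one_F$, and products of vectors are coordinatewise. Inside $O(\cdot)$, $\log t$ means $\max\{1,\ln t\}$. All hidden constants are absolute.

\subsection{Network Design Problems}

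We treat all the problems together. Edges have integer capacities $1\le u_e\le k$. A set $F$ is \emph{feasible} if $u(F\cap\delta(U))\ge k$ for every cut $U$, and we assume that $E$ is feasible. Put
\[
 \Delta=\max_e u_e,\qquad \Lambda=1+\log_2\Delta .
\]
Thus MC-$k$-ECSS is the case $\Delta=\Lambda=1$.

For $A\subseteq E$, the \emph{residual demand} of a cut is $r_A(U)=\max\{0,k-u(A\cap\delta(U))\}$. The knapsack-cover inequalities~\cite{CFLP00} for $A$ are
\begin{equation*}
 \boxed{\ \KC(A):\qquad \sum_{e\in\delta(U)\setminus A}\min\{u_e,r_A(U)\}\,x_e\ \ge\ r_A(U)\qquad\text{for every cut }U.\ }
\end{equation*}
They hold for the indicator vector of any feasible set. With unit capacities they follow from the cut LP, namely $x\in[0,1]^E$ and $x(\delta(U))\ge k$. We often use
\begin{equation}\label{eq:trunc}
 \min\{u_e,r'\}\ge (r'/r)\min\{u_e,r\}\qquad(0<r'\le r).
\end{equation}

A \emph{fractional completion} of $A$ is a vector $z\ge0$ satisfying $\KC(A')$ for all $A'\supseteq A$. For a cost function $c\ge0$, let $\LP(A,c)$ be the minimum cost of a fractional completion. Let $\OPT(A,c)$ be the minimum cost of a set $H$ with $A\cup H$ feasible. Both quantities are nonincreasing in $A$.

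\begin{lemma}\label{lem:superset}
Let $A\subseteq S$ and $z\in[0,1]^E$. Suppose that every cut with $r_S(U)>0$ satisfies
\[
 \sum_{e\in\delta(U)\setminus A}\min\{u_e,r_A(U)\}z_e\ge 2r_A(U).
\]
Then $z$ is a fractional completion of $S$.
\end{lemma}
\begin{proof}
Let $A'\supseteq S$ and $r'=r_{A'}(U)>0$, and put $r=r_A(U)\ge r'$. The edges of $\delta(U)\cap(A'\setminus A)$ have total capacity $r-r'$. Deleting their terms therefore leaves a sum of at least $r$. Now apply~\eqref{eq:trunc}.
\end{proof}

\begin{definition}
For $\gamma\ge512$, a pair $(A,x)$ is \emph{$\gamma$-admissible} if $x\in[0,1/\gamma]^E$ vanishes on $A$ and satisfies $\KC(A)$.
\end{definition}

\subsection{Known Results}

\begin{enumerate}
\item[(K1)] With one criterion, $k$-ECSS has a deterministic polynomial-time $2$-approximation~\cite{KV94}. Cap-$k$-ECSS has a polynomial-time $O(\log k)$-approximation~\cite[Theorem 1]{BCKS25}.
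\item[(K2)] In a weighted graph with positive minimum cut, all cuts of at most twice the minimum weight can be listed in deterministic polynomial time~\cite{NNI97}.
\item[(K3)] Let $\mathcal P$ be the forest polytope of a connected graph, let $\kappa>0$, and let $y\ge0$. Every coordinatewise maximal vector $b$ in $\{b\in\kappa\mathcal P:b\le y\}$ has
\[
 b(E)=\min_\Pi\bigl(\kappa(n-|\Pi|)+y(\delta(\Pi))\bigr).
\]
Any member of this set can be extended to a maximal one in polynomial time. If $b(E)=\kappa(n-1)$, then $b/\kappa$ can be written in polynomial time as a convex combination of at most $|E|+1$ spanning trees. These are standard facts about polymatroids~\cite{Sch03}.
\end{enumerate}

\section{Reducing to Two-Respecting Cuts}\label{sec:trees}

Fix a $\gamma$-admissible pair $(A,x)$ and a cost function $c\ge0$. A cut $U$ \emph{two-respects} a spanning tree $T$ if $|T\cap\delta(U)|\le2$. The function $\Psi$ below measures the cost of the supplement needed once a set $B$ has been bought.

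\begin{theorem}\label{thm:trees}
There is a nonnegative, nonincreasing, polynomial-time computable function $\Psi$ on the sets $B\supseteq A$ with the following properties.
\begin{enumerate}
\item $\Psi(A)\le c(x)$.
\item $\sum_{e\notin B}x_e\bigl(\Psi(B)-\Psi(B+e)\bigr)\ge\Psi(B)/10$.
\item Given $B$, one can compute in polynomial time a vector $0\le z^0\le x$ with $c(z^0)=\Psi(B)$ and a distribution $\mu$ on spanning trees, such that every cut with $r_B(U)>0$ satisfies
\[
 \text{\rm(a)}\ \ \sum_{e\in\delta(U)}u_ez^0_e\ge\frac k{10}
 \qquad\text{or}\qquad
 \text{\rm(b)}\ \ \Pr_{T\sim\mu}[U\text{ two-respects }T]\ge\frac18 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Put $w=ux$, $\bar w=u\one_A+w$, and $\kappa=2k/5$. By $\KC(A)$, every cut has $\bar w$-weight at least $k$. Hence
\begin{equation}\label{eq:partition}
 \bar w(\delta(\Pi))\ge \tfrac k2(|\Pi|-1)\qquad\text{for every partition }\Pi.
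\end{equation}
For $y\ge0$ define
\[
 D(y)=\max_\Pi\bigl(\kappa(|\Pi|-1)-y(\delta(\Pi))\bigr).
\]
This function is nonnegative and nonincreasing, and raising a coordinate by $t$ lowers it by at most $t$. Also $D(\bar w)=0$ by~\eqref{eq:partition}. For $\theta\ge0$ set
\[
 E_\theta=\{e:c_e/u_e\le\theta\},\qquad
 y_{B,\theta}=u\one_B+w\one_{E_\theta},\qquad
 \Psi(B)=\int_0^\infty D(y_{B,\theta})\,d\theta .
\]

\paragraph{The initial value.}
We have $D(y_{A,\theta})\le D(\bar w)+w(E\setminus E_\theta)=w(E\setminus E_\theta)$. Integration gives $\Psi(A)\le\sum_e w_ec_e/u_e=c(x)$.

\paragraph{The rate of decrease.}
Fix $y=y_{B,\theta}$, and let $g_s(\Pi)=s(|\Pi|-1)-y(\delta(\Pi))$. For $s\in[0,\kappa]$ choose a maximizer $\Pi_s$ of $g_s$, piecewise constant in $s$, and put $N_s=|\Pi_s|-1$. The function $s\mapsto g_s(\Pi_s)$ is continuous and piecewise linear. It vanishes at $0$ and has slope $N_s$. Thus
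\begin{equation}\label{eq:slope}
 D(y)=\int_0^\kappa N_s\,ds .
\end{equation}

\begin{claim}\label{clm:gain}
If $e\in\delta(\Pi_s)$, then $D(y)-D(y+u_e\one_{\{e\}})\ge\min\{u_e,\kappa-s\}$.
\end{claim}
\begin{proof}
The value of a partition that cuts $e$ drops by $u_e$. So it suffices to show $g_\kappa(\Pi)\le D(y)-(\kappa-s)$ when $e\notin\delta(\Pi)$. Let $\Pi'$ be the common refinement of $\Pi$ and $\Pi_s$, and let $\Pi''$ be their finest common coarsening.

Form the bipartite graph whose vertices are the parts of $\Pi$ and of $\Pi_s$, with intersecting parts adjacent. It has $|\Pi'|$ edges and $|\Pi''|$ components, so $|\Pi'|+|\Pi''|\ge|\Pi|+|\Pi_s|$. Moreover, $\delta(\Pi')=\delta(\Pi)\cup\delta(\Pi_s)$ and $\delta(\Pi'')\subseteq\delta(\Pi)\cap\delta(\Pi_s)$. Therefore
\[
 g_s(\Pi')+g_s(\Pi'')\ge g_s(\Pi)+g_s(\Pi_s),
\]
and the choice of $\Pi_s$ gives $g_s(\Pi')\ge g_s(\Pi)$. Since $\Pi'$ cuts $e$ and $\Pi$ does not, $|\Pi'|\ge|\Pi|+1$. Hence $D(y)\ge g_\kappa(\Pi')\ge g_\kappa(\Pi)+\kappa-s$.
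\end{proof}

Let $\lambda_e$ be the measure of $\{s\in[0,\kappa]:e\in\delta(\Pi_s)\}$. By the claim, adding $e$ lowers $D$ by at least $\min\{u_e,\lambda_e\}\ge u_e\lambda_e/k$. Consequently,
\[
 \sum_{e\notin B}x_e\bigl(D(y)-D(y+u_e\one_{\{e\}})\bigr)
 \ge\frac1k\int_0^\kappa w(\delta(\Pi_s)\setminus B)\,ds .
\]
Since $g_s(\Pi_s)\ge0$, we have $y(\delta(\Pi_s))\le\kappa N_s$. Also $\bar w\le y$ on $B$, and $\bar w=w$ outside $B$. By~\eqref{eq:partition}, the integrand is at least $(k/2-\kappa)N_s=kN_s/10$. By~\eqref{eq:slope}, the right side is thus at least $D(y)/10$. Integrating over $\theta$ proves property~2.

\paragraph{Constructing the trees.}
Sort the edges as $e_1,e_2,\dots$ by nondecreasing $c_e/u_e$. Let $y_j=u\one_B+w\one_{\{e_1,\dots,e_j\}}$. Using (K3), choose a maximal $b_0\in\kappa\mathcal P$ below $y_0$, and extend each $b_{j-1}$ to a maximal $b_j\in\kappa\mathcal P$ below $y_j$. Then $b_j(E)=\kappa(n-1)-D(y_j)$. By maximality of $b_{j-1}$, only coordinate $e_j$ can grow in step $j$. It grows by
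\[
 \zeta_{e_j}=D(y_{j-1})-D(y_j)\le w_{e_j}.
\]
Put $z^0_e=\zeta_e/u_e$, so that $0\le z^0\le x$. The last vector $y_{|E|}$ dominates $\bar w$, so $D(y_{|E|})=0$. It follows that $D(y_{B,\theta})=\zeta(E\setminus E_\theta)$, and hence $\Psi(B)=c(z^0)$. In particular, $\Psi$ is computable.

The last vector $b_{|E|}$ has total $\kappa(n-1)$ and is at most $u\one_B+\zeta$. Let $\mu$ be the decomposition of $b_{|E|}/\kappa$ into trees. If $r_B(U)>0$ and (a) fails, then
\[
 \E_{T\sim\mu}|T\cap\delta(U)|<\frac{k+k/10}{\kappa}=\frac{11}4 .
\]
Every tree crosses $U$ at least once. Thus $1+2\Pr[|T\cap\delta(U)|\ge3]<11/4$, which gives (b).
\end{proof}

\section{Rounding a Fractional Solution}\label{sec:round}

This section proves the sampling theorem.

\begin{theorem}\label{thm:sampling}
Let $c\ge0$ be a cost function.
\begin{enumerate}
\item Let $(A,x)$ be $\gamma$-admissible. Obtain $S$ from $A$ by adding each other edge independently with probability $\gamma x_e$. Then
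\[
 \E[\LP(S,c)]\le O(\Lambda)\exp(-\gamma/512)\,c(x).
\]
\item For every $B\subseteq E$, we have $\OPT(B,c)\le O(\log\Lambda)\,\LP(B,c)$.
\end{enumerate}
\end{theorem}

For unit capacities, the expected cost of an optimal integral completion is therefore $O(\exp(-\gamma/512))\,c(x)$. Part~2 with $B=\varnothing$ bounds the integrality gap of the knapsack-cover LP by $O(\log\log\Delta)$.

\subsection{The Structure of Two-Respecting Cuts}

Let $L=\{e:x_e>0\}$ and $\delta_L(U)=\delta(U)\cap L$. Fix a rooted spanning tree $T$. Each edge of $L$ has two \emph{ends}. List all ends according to a depth-first preorder of their vertices, breaking ties arbitrarily.

A \emph{side} is the vertex set of a component of $T-f$, for an edge $f$ of $T$. It is a rooted subtree or the complement of one. When the list is read cyclically, the ends in a side $J$ therefore form an arc. Order $\delta_L(J)$ by the positions of the outer ends along the complementary arc. A \emph{fan} is a prefix or a suffix of this order, for some side $J$.

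\begin{lemma}\label{lem:fans}
If $U$ two-respects $T$, then $\delta_L(U)$ is a union of at most four fans.
\end{lemma}
\begin{proof}
If one tree edge crosses $U$, then $U$ is a side. If two do, deleting them leaves three components, of which the two outer ones are disjoint sides $J,J'$. Then
\[
 \delta_L(U)=\bigl(\delta_L(J)\setminus\delta_L(J')\bigr)\cup\bigl(\delta_L(J')\setminus\delta_L(J)\bigr).
\]
An edge of $\delta_L(J)$ belongs to $\delta_L(J')$ exactly when its outer end lies in $J'$. These edges are consecutive in the order of $\delta_L(J)$, so deleting them leaves a prefix and a suffix. The same holds with $J$ and $J'$ exchanged.
\end{proof}

Now give each edge of $L$ a \emph{mass} $m_e\in(0,1/64]$.

\begin{lemma}\label{lem:brackets}
For every $L'\subseteq L$, one can construct in polynomial time $O(m(L'))$ pairs $(P,Q)$ of subsets of $L'$, each with $m(P)\ge1/16$ and $m(Q)\le1/2$, such that the following holds. Every fan $F$ with $1/8\le m(F\cap L')\le1/3$ satisfies $P\subseteq F\cap L'\subseteq Q$ for one of the pairs.
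\end{lemma}
\begin{proof}
If $m(L')<1/8$, no pairs are needed. Otherwise restrict the list to the ends of $L'$, and give each end the mass of its edge. Cut the list greedily into consecutive blocks of mass at most $1/32$, all but the last having mass at least $1/64$. The number of blocks is $N\le128\,m(L')+1=O(m(L'))$.

Consider a rooted subtree $I$ that contains at least one of these ends. Its \emph{type} is the pair $(i,j)$ of the first and last blocks that it meets. Rooted subtrees are nested or disjoint, so there are no two types $(i,j)$ and $(i',j')$ with $i<i'<j<j'$. The types with $i<j$ are thus the edges of an outerplanar graph on $N$ vertices. Counting also those with $i=j$, there are at most $3N$ types.

Fix a type $(i,j)$. Let $X$ be the set of edges of $L'$ with an end in block $i$ or block $j$, so that $m(X)\le1/16$. Let $I$ have this type. An end of an edge in $L'\setminus X$ lies in $I$ exactly when its block is strictly between $i$ and $j$. Hence, for each of the two choices $J=I$ and $J=V\setminus I$, the ordered list $(\delta_L(J)\cap L')\setminus X$ depends only on the type.

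Let $K$ be one of these two lists or one of their reversals. If $m(K)\ge1/16$, form a pair as follows. Let $P$ be the shortest prefix of $K$ of mass at least $1/16$. Let $Q$ consist of $X$ and the longest prefix of $K$ of mass at most $1/3$. Then $m(Q)\le1/2$, and there are at most $12N$ pairs in total.

For a fan $F$ as in the statement, $(F\cap L')\setminus X$ is a prefix of one of the lists $K$. Its mass lies between $1/16$ and $1/3$. The pair formed from $K$ has the required property.
\end{proof}

Next we take costs into account. The sets $P_h$ below are the witnesses, and $Y_h$ is the repair associated with $P_h$. Let $Y_0=\{e\in L:c_e=0\}$.

\begin{lemma}\label{lem:witness}
One can construct in polynomial time a list of pairs $(P_h,Y_h)$, $h\ge1$, of subsets of $L$ such that:
\begin{enumerate}
\item $m(P_h)\ge1/16$ for every $h$;
\item $\sum_h\sum_{e\in Y_h}c_ex_e=O(c(x))$;
\item if $U$ two-respects $T$ and $m(\delta_L(U))\ge1$, then
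\[
 m\Bigl(\delta(U)\cap\Bigl(Y_0\cup\bigcup_{h:\,P_h\subseteq\delta(U)}Y_h\Bigr)\Bigr)\ge\frac18 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Give $e\in L$ the price $p_e=c_ex_e/m_e$. For $j\in\mathbb Z$ let $L_j=\{e\in L:p_e\ge2^j\}$ and $C_j=L_j\setminus L_{j+1}$. For each nonempty $C_j$, apply Lemma~\ref{lem:brackets} to $L_j$. For every resulting pair $(P,Q)$, put $(P,Q\cap C_j)$ on the list.

Property~1 is immediate. A pair from level $j$ contributes at most $2^{j+1}m(Q)\le2^j$ to the sum in property~2. That sum is therefore at most a constant times
\[
 \sum_j2^jm(L_j)\le2\sum_{e\in L}p_em_e=2c(x).
\]

For property~3, Lemma~\ref{lem:fans} gives a fan in $\delta_L(U)$ of mass at least $1/4$. Shorten it to a fan $F$ with $1/4\le m(F)\le1/3$. If $m(F\cap L_j)<1/8$ for all $j$, then $m(F\cap Y_0)>1/8$ and we are done.

Otherwise let $j_0$ be the largest index with $m(F\cap L_{j_0})\ge1/8$. For every $j\le j_0$ with $C_j\ne\varnothing$, some pair at level $j$ has $P\subseteq F\cap L_j\subseteq Q$. Its witness lies in $\delta(U)$, and its repair contains $F\cap C_j$. Thus the set in property~3 contains $F\setminus L_{j_0+1}$, whose mass exceeds $1/4-1/8$.
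\end{proof}

\subsection{Randomized Rounding with Completion}\label{sec:second}

Fix $B\supseteq A$, and take $z^0$ and $\mu$ from Theorem~\ref{thm:trees}. Let $\rho$ range over the powers of two with $1\le\rho<2k$. At scale $\rho$ we use the masses
\[
 m_e=\frac{2\min\{u_e,\rho\}\,x_e}{\rho}\le\frac2\gamma\le\frac1{64}.
\]
Apply Lemma~\ref{lem:witness} to each scale $\rho$ and each tree $T$ in the support of $\mu$. For a set $R\subseteq E\setminus A$ and a witness $P_h$ at scale $\rho$, put
\[
 d_\rho=\min\{\Delta,\rho\},\qquad
 \xi_h(R)=\exp\Bigl(\frac1{d_\rho}\Bigl(\rho-\sum_{e\in P_h\cap R}\min\{u_e,\rho\}\Bigr)\Bigr).
\]
The witness \emph{fails} if $u(P_h\cap R)<\rho$. In that case $\xi_h(R)\ge1$. With $h$ running over the list for $(T,\rho)$, define
\[
 \Xi_B(R)=\sum_T\mu(T)\sum_\rho\sum_h\xi_h(R)\sum_{e\in Y_h}c_ex_e .
\]

\begin{lemma}\label{lem:repair}
For every $R\subseteq E\setminus A$, we have $\LP(B\cup R,c)\le256\,(\Psi(B)+\Xi_B(R))$.
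\end{lemma}
\begin{proof}
For each tree $T$, let $Y^T$ be the union of $Y_0$ and the repairs of all its failed witnesses, over all scales. Put
\[
 z^1_e=x_e\Pr_{T\sim\mu}[e\in Y^T],\qquad z_e=256\max\{z^0_e,z^1_e\}.
\]
Then $c(z^1)\le\Xi_B(R)$, so $z$ has the claimed cost. Also $z\le256x\le1$, and $z$ vanishes on $A$. We verify the hypothesis of Lemma~\ref{lem:superset} with $S=B\cup R$.

Let $r_{B\cup R}(U)>0$, and put $r=r_A(U)$. Then $r_B(U)>0$ and $u(R\cap\delta(U))<r$. In case (a) of Theorem~\ref{thm:trees}, inequality~\eqref{eq:trunc} gives $\sum_{e\in\delta(U)}\min\{u_e,r\}z^0_e\ge r/10$, which suffices.

In case (b), take the scale with $\rho/2<r\le\rho$. By $\KC(A)$, we have $m(\delta_L(U))\ge2r/\rho\ge1$. Every witness of this scale that lies in $\delta(U)$ fails. Hence, if $U$ two-respects $T$, Lemma~\ref{lem:witness} and~\eqref{eq:trunc} give
\[
 \sum_{e\in\delta(U)\cap Y^T}\min\{u_e,r\}x_e
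 \ge\frac r2\,m(\delta(U)\cap Y^T)\ge\frac r{16}.
\]
Such trees have probability at least $1/8$. Thus $\sum_{e\in\delta(U)}\min\{u_e,r\}z^1_e\ge r/128$, and multiplying by $256$ gives $2r$.
\end{proof}

\begin{lemma}\label{lem:tail}
If $R$ contains each edge independently with probability $\gamma x_e/2$, then
\[
 \E[\Xi_B(R)]\le O(\Lambda)\exp(-\gamma/512)\,c(x).
\]
\end{lemma}
\begin{proof}
Fix a witness $P_h$ at scale $\rho$, and let $v_e=\min\{u_e,\rho\}/d_\rho\le1$. Then
\[
 \sum_{e\in P_h}\frac{\gamma x_e}2v_e=\frac{\gamma\rho}{4d_\rho}m(P_h)\ge\frac{\gamma\rho}{64d_\rho}.
\]
Using independence, the bound $1-\exp(-v)\ge v/2$ on $[0,1]$, and $\gamma\ge512$, we get
\[
 \E[\xi_h(R)]\le\exp\Bigl(\frac{\rho}{d_\rho}\Bigl(1-\frac\gamma{128}\Bigr)\Bigr)
 \le\exp\Bigl(-\frac{\gamma\rho}{512\,d_\rho}\Bigr).
\]
At most $\Lambda$ scales have $\rho\le\Delta$, and for these the bound is $\exp(-\gamma/512)$. For the larger scales, $\rho/d_\rho$ exceeds $1,2,4,\dots$ in turn, so their bounds sum to at most $2\exp(-\gamma/512)$. Property~2 of Lemma~\ref{lem:witness} finishes the proof.
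\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
For part~1, let each edge $e\in L$ arrive at an independent exponential time of rate $x_e$. Let $B_t$ consist of $A$ and the arrivals up to time $t$. By Theorem~\ref{thm:trees},
\[
 \frac d{dt}\E[\Psi(B_t)]\le-\frac1{10}\E[\Psi(B_t)].
\]
So $B=B_{\gamma/2}$ satisfies $\E[\Psi(B)]\le\exp(-\gamma/20)c(x)$. Independently draw $R$ as in Lemma~\ref{lem:tail}. The edges outside $A$ enter $B\cup R$ independently, each with probability at most $\gamma x_e$. We may therefore couple the samples so that $B\cup R\subseteq S$. Lemmas~\ref{lem:repair} and~\ref{lem:tail} now give part~1.

For part~2, let $\Gamma$ be the least number such that $\OPT(B,c)\le\Gamma\,\LP(B,c)$ for all $B$. It is at most $|E|$. Indeed, if $z$ is a fractional completion of $B$ and $B'=B\cup\{e:z_e\ge1/|E|\}$, then $\KC(B')$ forces $B'$ to be feasible.

Choose $\gamma_0=O(\log\Lambda)$, at least $512$, so that the bound in part~1 is at most $c(x)/2$ at rate $\gamma_0$. Let $z$ be an optimal fractional completion of an arbitrary set $B$. Put $A=B\cup\{e:\gamma_0z_e\ge1\}$ and $x=z\one_{E\setminus A}$. This pair is $\gamma_0$-admissible, and its sample $S$ satisfies
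\[
 \OPT(B,c)\le\E\bigl[c(S\setminus B)+\Gamma\,\LP(S,c)\bigr]\le(\gamma_0+\Gamma/2)\,c(z).
\]
Hence $\Gamma\le\gamma_0+\Gamma/2$, that is, $\Gamma\le2\gamma_0$.
\end{proof}

\section{An $O(\log\ell)$-Approximation for MC-$k$-ECSS}\label{sec:alg}

\begin{theorem}\label{thm:main}
MC-$k$-ECSS has a deterministic polynomial-time $O(\log\ell)$-approximation algorithm. MC-Cap-$k$-ECSS has a polynomial-time $O(\log\ell+\log\log k)$-approximation algorithm.
\end{theorem}

We first replace the two rounds of sampling by deterministic choices that also control the $\ell$ criteria.

\begin{lemma}\label{lem:derand}
Let $(A,x)$ be $\gamma$-admissible and let $Z>0$. Suppose that $c_i(e)\le Z$ and $c_i(x)\le2Z$ for all $i$ and $e$. For any cost function $c\ge0$, one can find $S\supseteq A$ deterministically, in time polynomial in $\gamma$ and the input size, such that
\[
 \max_i c_i(S\setminus A)\le O(\gamma+\log\ell)Z,
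 \qquad
 \LP(S,c)\le O(\Lambda)\exp(-\gamma/512)\,c(x).
\]
\end{lemma}
\begin{proof}
Let $\Phi(B)=\ln\sum_i\exp(c_i(B\setminus A)/Z)$, and let $\pi_i$ be the fraction of this sum contributed by criterion $i$. Since $\exp(t)\le1+2t$ on $[0,1]$,
\[
 \sum_{e\notin B}x_e\bigl(\Phi(B+e)-\Phi(B)\bigr)\le\frac2Z\sum_i\pi_ic_i(x)\le4 .
\]
Compare this with property~2 of Theorem~\ref{thm:trees}. Whenever $\Psi(B)>0$, some edge $e\notin B$ strictly decreases $\Psi$ and satisfies
\[
 \Phi(B+e)-\Phi(B)\le40\,\frac{\Psi(B)-\Psi(B+e)}{\Psi(B)}\le40\ln\frac{\Psi(B)}{\Psi(B+e)} .
\]
Starting from $B=A$, add such edges until $\Psi(B)\le\exp(-\gamma/20)c(x)$. By telescoping, the steps before the last raise $\Phi$ by at most $2\gamma$. The last step raises it by at most $1$. Thus $\max_i c_i(B\setminus A)\le(\ln\ell+2\gamma+1)Z$.

Now consider the random set $R$ of Lemma~\ref{lem:tail}. The same exponential inequality gives
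\[
 \E\Bigl[\sum_i\exp(c_i(R)/Z)\Bigr]\le\ell\exp(2\gamma).
\]
This random variable and $\Xi_B(R)$ are explicit sums of polynomially many products, with each factor depending on one edge. Divide each of the two variables by the bound on its expectation and add them, omitting $\Xi_B$ if $c(x)=0$. The method of conditional expectations~\cite{Rag88} finds $R$ for which both are at most twice their bounds. Then $\max_i c_i(R)\le(\ln(2\ell)+2\gamma)Z$, and Lemma~\ref{lem:repair} shows that $S=B\cup R$ works.

Feasibility of $E$ gives $k\le|E|\Delta$, so all exponents above are polynomially bounded. Evaluating them to polynomially many bits changes only the constants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the costs are integers. If the edges of cost zero in all criteria form a feasible set, we return them. Otherwise $\OPT\ge1$. Let $\alpha$ be the ratio in (K1), so $\alpha=2$ for unit capacities and $\alpha=O(\log k)$ in general. Put
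\[
 \gamma=512\,\lceil\ln(3\alpha\Lambda^2\ell)\rceil .
\]

\paragraph{Description of the algorithm.}
Run the following steps for each power of two $Z$ up to twice the sum of all costs. Skip $Z$ if step~2 fails, and return the best solution found.
\begin{enumerate}
\item Delete every edge $e$ with $\max_i c_i(e)>Z$.
\item Find $x^*\ge0$ such that $c_i(x^*)\le2Z$ for all $i$ and $x^*$ satisfies $\KC(A)$ for $A=\{e:\gamma x^*_e\ge1\}$.
\item Apply Lemma~\ref{lem:derand} with $x=x^*\one_{E\setminus A}$ and $c=\sum_i c_i$ to obtain $S$.
\item Make the edges of $S$ free, and run the algorithm of (K1) with the cost $c$ on the other edges. Output $S$ together with the edges $H$ that it adds.
\end{enumerate}
We analyze the value of $Z$ with $\OPT\le Z<2\,\OPT$. For this value, an optimal solution $F^*$ survives step~1.

\paragraph{Solving the relaxation.}
For unit capacities, step~2 amounts to solving the cut LP with the budget constraints. In general we use the round-or-cut method of~\cite{CFLP00,CCKK15}. Consider the polytope in $[0,2]^E$ given by the budgets and all knapsack-cover inequalities. It contains the cube $\one_{F^*}+[0,1/|E|]^E$. Run the ellipsoid method on it. At a query point $x^*$ that obeys the box and the budgets, form $A$ and test $\KC(A)$ as follows.

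Let $\bar w=u\one_A+ux^*\one_{E\setminus A}$. A cut of $\bar w$-weight less than $k$ violates $\KC(A)$. If there is no such cut, use (K2) to list and check all cuts of weight less than $2k$. Any other cut with $r_A(U)>0$ has $\sum_{e\in\delta(U)\setminus A}u_ex^*_e\ge k$, so it satisfies its inequality by~\eqref{eq:trunc}. We thus either find a separating inequality or complete step~2. By the volume bound, the latter happens after polynomially many queries.

\paragraph{Analysis of the approximation ratio.}
We have $c_i(A)\le\gamma c_i(x^*)\le2\gamma Z$. With Lemma~\ref{lem:derand}, this gives $\max_i c_i(S)=O(\gamma)Z$. Since $c(x)\le2\ell Z$, the same lemma and part~2 of Theorem~\ref{thm:sampling} give
\[
 \max_i c_i(H)\le c(H)\le\alpha\,\OPT(S,c)
 \le O(\alpha\Lambda^2)\exp(-\gamma/512)\,\ell Z=O(Z).
\]
The output is feasible and costs $O(\gamma)\,\OPT$. For unit capacities, $\gamma=O(\log\ell)$. In general $\Lambda\le1+\log_2k$, so $\gamma=O(\log\ell+\log\log k)$.
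\end{proof}

\section{Lower Bounds}

Both constructions are instances of MC-CAP on a tree. Replacing each tree edge by $k-1$ free parallel edges turns them into instances of MC-$k$-ECSS, for any fixed $k\ge2$.

\subsection{The Gap of the Relaxation}

Let $Z^*$ be the least $Z$ for which the cut LP has a solution with all $c_i(x)\le Z$ that uses only edges with all $c_i(e)\le Z$. For unit capacities, the proof of Theorem~\ref{thm:main} gives $\OPT=O(\log\ell)Z^*$.

\begin{theorem}\label{thm:gap}
For every $d\ge2$, there is an instance of MC-CAP on a path with $\ell\le2^{6d+1}$, $Z^*\le4$, and $\OPT\ge d$.
\end{theorem}
\begin{proof}
Identify the edges of a path, in order, with the leaves of a complete binary tree of height $2d$. Each node of depth $d+1,\dots,2d$ gives a link that spans the path edges below it. Call a subtree \emph{full} if each of its nodes has zero or two children in it.

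For every full subtree $W$ with at most $2d$ leaves, create a criterion that charges $1$ for each link whose node lies in $W$. There are at most $2^{2d+1}$ choices of the top node and, by the Catalan bound, at most $4^{2d}$ shapes. Giving every link the value $1/d$ covers each path edge. Since $W$ has fewer than $4d$ nodes, this shows $Z^*\le4$.

In an integral solution, the topmost selected nodes are the leaves of a full subtree $W_0$ that contains the root. It has at least $2^{d+1}\ge d$ leaves. Take a lowest node with at least $d$ leaves of $W_0$ below it. Each of its two children has fewer than $d$. The part of $W_0$ rooted at this node is therefore one of the criteria, and it contains at least $d$ selected links.
\end{proof}

\subsection{Hardness of Approximation}

A Label Cover instance is a bipartite multigraph $(X,Y)$ with an alphabet $\Sigma$ and a partial map $\pi_f$ from $\Sigma$ to $\Sigma$ on each edge $f=ab$, where $a\in X$ and $b\in Y$. A labeling $\sigma$ satisfies $f$ if $\pi_f(\sigma(b))=\sigma(a)$. Dinur and Steurer~\cite{DS14} proved the following for instances of size $N$ with $|\Sigma|\le N$. It is NP-hard to distinguish satisfiable instances from those in which every labeling satisfies at most a fraction $\eta=\log^{-3}N$ of the edges.

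Our reduction follows the agreement tests of Feige~\cite{Fei98}, which are also used for vector costs in~\cite{CMM26}. Pairwise independence and hashing keep its size polynomial.

\begin{theorem}\label{thm:hard}
For some constant $\varepsilon>0$, it is NP-hard to approximate MC-CAP within $\varepsilon\log\ell/\log\log\ell$, even on a star.
\end{theorem}
\begin{proof}
Let $t=\lfloor\log N/\log\log N\rfloor$. The star has a leaf for each $b\in Y$. For each $\beta\in\Sigma$, it has a link $(b,\beta)$ from that leaf to the center. A minimal solution is thus a labeling of $Y$.

For each $a\in X$ of degree $q\ge1$, number its edges $0,\dots,q-1$, and choose a prime $p$ between $\max\{q,t\}$ and $2\max\{q,t\}$. Each $(\lambda,\nu)\in\mathbb Z_p^2$ defines a tuple $(f_1,\dots,f_t)$, where $f_j$ is the edge numbered $((\lambda j+\nu)\bmod p)\bmod q$. In a random such tuple the entries are pairwise independent, and each takes any given value with probability at most $2/q$. Also fix a polynomial-size family of functions $h:\Sigma\to[t^2]$ in which two distinct labels collide with probability at most $1/t^2$.

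Create a criterion for each choice of a vertex $a$, one of its tuples, a function $h$, and distinct values $y_1,\dots,y_t\in[t^2]$. It charges the link $(b,\beta)$ once for every $j$ such that $f_j$ is incident to $b$ and either $\pi_{f_j}(\beta)$ is undefined or $h(\pi_{f_j}(\beta))=y_j$. There are $\ell\le N^{O(1)}t^{2t}=N^{O(1)}$ criteria.

Under a satisfying labeling, all projections at $a$ equal $\sigma(a)$. At most one index $j$ is charged in each criterion, so $\OPT\le1$.

In the other case, fix any labeling of $Y$. At some vertex $a$, every label is the projection along at most an $\eta$ fraction of the edges. Otherwise, choosing the most frequent projection at each $a$ would satisfy more than an $\eta$ fraction of all edges. Two entries of a random tuple at $a$ have the same defined projection with probability at most $2\eta$. Since $t^2\eta<1$, some tuple has pairwise distinct defined projections. Since $\binom t2<t^2$, some $h$ is injective on them. Choose distinct $y_j$ that agree with these hash values. This criterion charges all $t$ indices, so $\OPT\ge t$.

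The gap is $t=\Omega(\log\ell/\log\log\ell)$.
\end{proof}

\section*{AI Disclosure}
This manuscript, including its proofs, was produced by an AI system. It has not been refereed or formally verified.

\end{document}
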